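\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\ga}{\gamma}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Pf}{\noindent{\bf Proof}. }

\begin{document}

\title[Size of chaos for the SEP with births and deaths]
{The size of chaos in the stationary state of the SEP with births and deaths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stationary measure of the symmetric exclusion process in $[-N,N]$, with births and deaths in boundary windows of length $K$, is known to factorize on any fixed number $k$ of sites as $N\to\infty$. We treat all $k\le 2N+1$. For $K\ge2$ the largest total variation distance of a $k$-site marginal from local equilibrium has exact order $\frac kN\log\frac{4N}k$, and we find the leading constant when $1\ll k\ll N$. For $k$ proportional to $N$ we compute the limits of the distance and of the relative entropy. A sequence of marginals is asymptotically in local equilibrium if and only if $k=o(N)$.
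\end{abstract}

\maketitle

\section{Introduction}

This paper continues the study of the stationary state of current reservoirs begun by De Masi, Presutti, Tsagkarogiannis and Vares in \cite{DPTV}. In their model \cite{DPTVjsp}, particles move by symmetric exclusion in $\La_N=[-N,N]\cap\mathbb Z$, on the diffusive time scale. A birth is attempted at rate $Nj/2$ in the last $K$ sites, and a death at the same rate in the first $K$ sites. When $K\ge2$ the equations for the correlations do not close, and no formula for the invariant measure $\mu_N$ is known.

The main theorem of \cite{DPTV} states that on any $k$ sites, with $k$ fixed, $\mu_N$ approaches the product measure $\nu_N$ whose density is a linear profile $\rho^*$. No rate is given. Relaxation to $\mu_N$ was later studied in \cite{DPTVexp}, and the hydrostatic limit was extended to more general boundary rates in \cite{EGN}. Refined correlation bounds and Gaussian fluctuations were obtained recently in \cite{BGT1,BGT2}. They concern finite times and product initial measures, and do not cover $\mu_N$. For linear reservoirs the stationary fluctuations are known \cite{GJMN}, and the order one correction to the entropy was computed in \cite{DLS} by a formal expansion. Local equilibrium in total variation on mesoscopic boxes was proved in \cite{GJMM} for a reaction-diffusion model with a small parameter.

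Our goal is to find how large $k$ can be in the theorem of \cite{DPTV}, and how large the error is. For mean field measures away from criticality the answers are $k=o(N)$ and $k/N$, see \cite{BZ,La}. Here, for all $j$ and $K$, the threshold is again $k=o(N)$, but for $K\ge2$ the error is larger. In the range $1\ll k\ll N$ the worst total variation distance is asymptotic to
\[
\frac{\ga}{\sqrt{2\pi e}}\;\frac kN\,\log\frac Nk ,
\]
with an explicit $\ga=\ga(j,K)>0$. The logarithm is produced by the births and deaths, which act as a point source for the pair correlation. This is Theorem \ref{main}. Theorem \ref{full} covers the remaining range $k\asymp N$, and gives an asymptotic formula for the weights $\mu_N(\eta)$ of typical configurations.

\section{Model and main results}

Fix $j>0$ and an integer $K\ge1$. Let $I_+=[N-K+1,N]\cap\mathbb Z$, $I_-=-I_+$ and $I=I_+\cup I_-$. The process on $\{0,1\}^{\La_N}$ has generator $L_N=N^2L_0+NL_{b,+}+NL_{b,-}$, where
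\[
L_0F(\eta)=\frac12\sum_{x=-N}^{N-1}[F(\eta^{x,x+1})-F(\eta)],\qquad
L_{b,\pm}F(\eta)=\frac j2\sum_{x\in I_\pm}D_\pm\eta(x)[F(\eta^{x})-F(\eta)],
\]
\[
D_+u(x)=(1-u_x)\prod_{y>x}u_y,\qquad D_-u(x)=u_x\prod_{y<x}(1-u_y).
\]
Here $\eta^{x,y}$ is $\eta$ with the values at $x,y$ exchanged, and $\eta^x$ is $\eta$ flipped at $x$. The chain is irreducible, and $\mu=\mu_N$ is its invariant measure. The stationary profile of \cite{DPTV} is
\[
\rho^*(r)=\tfrac12+Jr,\qquad J=\alpha-\tfrac12=j(1-\alpha^K),\qquad \alpha\in(\tfrac12,1).
\]

Let $\Delta$ be the discrete Laplacian in $\La_N$ with reflecting boundary conditions. The only result on the full process that we use is the following case of \cite[Theorem 2.1]{DPTVpro}.

\begin{thm}\label{known}
For a configuration $\eta$, let $u(t)\in[0,1]^{\La_N}$ be the solution of
\[
\dot u=\tfrac{N^2}2\Delta u+\tfrac{Nj}2\big(\one_{I_+}D_+u-\one_{I_-}D_-u\big),\qquad u(0)=\eta .
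\]
There are $\tau,c^*>0$ and constants $C_n$ so that, at time $T=\tau\log N$, for all $\eta$ and all $B\subset\La_N$ with $|B|=n$,
\[
\Big|\E_\eta\prod_{x\in B}\big(\eta_x(T)-u_x(T)\big)\Big|\le C_nN^{-c^*n}.
\]
\end{thm}

\noindent{\bf Notation.} Put $\chi=\rho^*(1-\rho^*)$, $\chi_*=\alpha(1-\alpha)$, $\rho_x=\rho^*(x/N)$, $\chi_x=\chi(x/N)$, and
\[
\bar\eta_x=\eta_x-\rho_x,\qquad \om_x=\bar\eta_x/\sqrt{\chi_x}.
\]
Products over a set $B$ are written $\eta_B,\bar\eta_B,\om_B$. Let $\nu=\nu_N$ be the product measure with means $\rho_x$, and $\|\cdot\|_p$ the norm of $L^p(\nu)$. Let $f=d\mu/d\nu$, and let $f_A=\nu(f\,|\,\eta_x,\,x\in A)$ be the density of the marginal on $A$. The quantity of interest is
\[
\delta_N(k)=\max_{|A|=k}\|\mu|_A-\nu|_A\|_{TV}=\max_{|A|=k}\tfrac12\|f_A-1\|_1 .
\]
Theorem 2.2 of \cite{DPTV} is equivalent to $\delta_N(k)\to0$ for each fixed $k$. Define
\[
\beta=jK\alpha^{K-1},\qquad
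\ga=\frac{4j}{\pi}(1-\alpha)\sum_{i=1}^{K-1}i\alpha^{i-1},\qquad
a=-\frac{(K-1)(1-\alpha)\beta\ga}{2(1+\beta)} .
\]
Both $\ga$ and $a$ vanish exactly when $K=1$. Finally let $d^\pm_x=N+\frac12\mp x$ and
\[
g=g_++g_-,\qquad g_\pm(x,y)=\frac12\log\frac{16N^2}{(d_x^\pm)^2+(d_y^\pm)^2}>0 .
\]
Throughout, $N$ is large, and $c,C$ are positive constants that do not depend on $N$, $k$ or $A$.

\begin{thm}\label{main}
There are $c,C,N_0$, depending only on $j,K$, so that the following holds for $N\ge N_0$ and $1\le k\le 2N+1$.

{\rm(a)} For every $A\subset\La_N$ with $|A|=k$,
\begin{equation}\label{exp}
\|f_A-1-\Upsilon_A\|_1\le C\,\frac kN\sqrt{\log\frac{4N}k},
\end{equation}
where
\[
\Upsilon_A=\frac{a\log N}{N}\sum_{x\in A}\frac xN\,\frac{\om_x}{\sqrt{\chi_x}}
+\frac\ga N\sum_{\{x,y\}\subset A}g(x,y)\,\om_x\om_y .
\]

{\rm(b)} If $K\ge2$, then
\begin{equation}\label{order}
c\,\frac kN\log\frac{4N}k\le\delta_N(k)\le C\,\frac kN\log\frac{4N}k .
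\end{equation}
If moreover $k\to\infty$ and $k/N\to0$, then
\begin{equation}\label{const}
\delta_N(k)=\Big(\frac{\ga}{\sqrt{2\pi e}}+o(1)\Big)\frac kN\log\frac Nk ,
\end{equation}
and the last $k$ sites of $\La_N$ attain this value asymptotically.

{\rm(c)} If $K=1$, then $c(k-1)/N\le\delta_N(k)\le C(k-1)/N$.
\end{thm}

To describe sets of size proportional to $N$, let $p_t(r,r')$ be the heat kernel of $\frac12\partial_r^2$ on $[-1,1]$ with boundary conditions $\varphi'(\pm1)=\mp\beta\varphi(\pm1)$. Define operators on $L^2[-1,1]$ by
\begin{equation}\label{C}
\mathsf C(r,r')=\int_0^\infty\Big[\frac\pi4\ga\chi_*\sum_\pm p_t(r,\pm1)p_t(r',\pm1)-J^2p_{2t}(r,r')\Big]dt,
\qquad \mathsf B=\chi^{-1/2}\mathsf C\chi^{-1/2}.
\end{equation}
We shall see that $\mathsf B$ is of trace class and $1+\mathsf B\ge c$. For measurable $\vartheta:[-1,1]\to[0,1]$, let $b_i$ be the eigenvalues of $\mathsf B_\vartheta=\sqrt\vartheta\,\mathsf B\sqrt\vartheta$. With $Z_i$ independent standard normal variables, put
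\begin{equation}\label{R}
\mathcal R_\vartheta=\prod_i(1+b_i)^{-1/2}\exp\Big(\frac{b_iZ_i^2}{2(1+b_i)}\Big).
\end{equation}
Let $\mathsf G=\mathsf B(1+\mathsf B)^{-1}$. Extend its kernel by zero, and let $\mathsf G_N(x,y)$ be its average on the square of side $1/N$ centered at $(x/N,y/N)$.

\begin{thm}\label{full}
{\rm(a)} The sequences $\mu_N$ and $\nu_N$ are mutually contiguous, and
\[
\log\frac{\mu_N(\eta)}{\nu_N(\eta)}=\frac1N\sum_{\{x,y\}\subset\La_N}\mathsf G_N(x,y)\om_x\om_y
+\frac12\big(\Tr\mathsf G-\log\det(1+\mathsf B)\big)+o(1),
\]
where the error vanishes in probability under both measures.

{\rm(b)} If $N^{-1}\sum_{x\in A_N}\delta_{x/N}\to\vartheta(r)dr$ weakly, then the distance and the relative entropy of the marginals converge:
\begin{align*}
\|\mu|_{A_N}-\nu|_{A_N}\|_{TV}&\to\tfrac12\E|\mathcal R_\vartheta-1|,\\
\nu(f_{A_N}\log f_{A_N})&\to\tfrac12\big(\Tr\mathsf B_\vartheta-\log\det(1+\mathsf B_\vartheta)\big).
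\end{align*}

{\rm(c)} For any sequence $A_N\subset\La_N$, $\|\mu|_{A_N}-\nu|_{A_N}\|_{TV}\to0$ if and only if $|A_N|=o(N)$.
\end{thm}

\noindent{\bf Remark.} We do not claim that the remainder in \eqref{exp} is optimal. For $k=o(N)$ the sharp rate is obtained in total variation only.

\medskip
The proofs have three main steps. In Section \ref{s3} we compute the correlations of fixed order with error $O(1/N)$. In Section \ref{s4} we use them to show that the entropy production is bounded once $\nu$ is tilted by the pair potential $g$. Reference measures with a pair potential were used for the open exclusion process by Bodineau and Dagallier \cite{BD}, building on \cite{JM,Yau}; here the potential is singular and serves to cancel a divergence. In Section \ref{s5} we turn this bound into a two-dimensional Sobolev estimate for the Fourier coefficients of $\sqrt f$, which controls all marginals at once.

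\section{Correlation functions}\label{s3}

Let $v(B)=\mu(\bar\eta_B)$. The dynamics is invariant under $\eta_x\mapsto1-\eta_{-x}$, so we usually discuss only the right boundary. Put
\[
\ell=\frac{\log N}N,\qquad d_x=\min(d_x^+,d_x^-),\qquad l_x=\log\frac{4N}{d_x},\qquad g'(x,y)=g(x+1,y)-g(x,y).
\]
We use the following elementary bounds without further mention:
\begin{gather*}
g(x,y)\le2\min(l_x,l_y),\qquad \sum_xl_x^p\le C_pN,\qquad \sum_{x\in A}l_x\le C|A|\log\frac{4N}{|A|},\\
|g'(x,y)|\le\frac C{d_x+d_y},\qquad \sum_y|g'(x,y)|\le Cl_x,\qquad \sum_yg'(x,y)^2\le\frac C{d_x}.
\end{gather*}
In this section constants may depend on $n=|B|$.

\begin{prop}\label{corr}
Uniformly in the sites,
\[
v(x)=a\ell\,\frac xN+O(N^{-1}),\qquad v(x,y)=\frac{\ga\chi_*}N\,g(x,y)+O(N^{-1}),
\]
and $v(B)=O(N^{-1})$ for each fixed $|B|\ge3$. Moreover
\[
J_N:=j\big(1-\mu(\eta_{I_+})\big)=J+a\ell+O(N^{-1}).
\]
\end{prop}

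We need two lemmas. Let $h(t)=\min(1,1/(N\sqrt t))$. For $t\le1$, the transition probabilities of the walk with generator $\frac{N^2}2\Delta$ are at most $Ch(t)$. Also
\begin{equation}\label{h}
\int_0^1h\le\frac CN,\qquad\int_0^1h^2\le\frac{C\log N}{N^2},\qquad\int_0^1h^3\le\int_0^1h^{5/2}\le\frac C{N^2}.
\end{equation}

\begin{lemma}\label{apriori}
There is $\eps\in(0,\frac12]$ so that $|v(B)|\le C_nN^{-\eps n}$ for all $n$ and $|B|=n$.
\end{lemma}

\Pf Let $u$ be as in Theorem \ref{known}, $w=u-\rho$ and $\mathcal E=N\sum_x(w_{x+1}-w_x)^2$. The derivative of $N^{-1}\sum w_x^2$ is $-\mathcal E$ plus two boundary terms. Since $\sum_{I_+}D_+u=1-\prod_{I_+}u_x$, the right one is
\[
j\sum_{x\in I_+}w_xD_+u(x)-Jw_N=jw_N(\alpha^K-u_N^K)+O\big(N^{-1}+\sqrt{\mathcal E/N}\big)
\le-j\alpha^{K-1}w_N^2+\frac{\mathcal E}4+\frac CN .
\]
As $\max w_x^2\le2w_N^2+4\mathcal E$, we get $N^{-1}\sum w_x(t)^2\le C(e^{-ct}+N^{-1})$. On $[T-1,T]$ this is at most $CN^{-2\eps'}$ for some $\eps'>0$. Duhamel's formula on $[T-s,T]$, $s\le1$, gives
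\[
\max_x|w_x(T)|\le Cs^{-1/4}N^{-\eps'}+C\sqrt s .
\]
Take $s=N^{-\eps'}$. Write $\bar\eta_x=(\eta_x-u_x)+w_x$, expand the product, apply Theorem \ref{known}, and average the initial configuration with respect to $\mu$. \qed

\medskip
Regard sets as configurations and let $P_t=e^{tN^2L_0}$ act on functions of $n$-point sets. Write $\|\nabla F\|_\infty$ for the largest change of $F$ under one nearest neighbor move. Let $\one_{\rm adj}$ indicate that $B$ contains two neighbors, and $\one_i$ that $|B\cap I|\ge i$. Put
\[
\mathcal A=N^2L_0-V,\qquad V(B)=\tfrac{N\beta}2\,|B\cap\{-N,N\}| .
\]

\begin{lemma}\label{stir}
For $0<t\le1$,
\begin{gather}
P_t\one_i\le Ch(t)^i,\qquad P_t\one_{\rm adj}\le Ch(t),\qquad\|\nabla P_tF\|_\infty\le Ch(t)\|F\|_\infty,\label{heat}\\
\|F\|_\infty\le C\int_0^1\|P_t\mathcal AF\|_\infty\,dt.\label{maxp}
\end{gather}
\end{lemma}

\Pf Duality and Liggett's inequality \cite[Ch.~VIII]{Li} give, for the stirring process $B_t$,
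\begin{equation}\label{lig}
\mathbb P(S\subset B_t)\le\prod_{x\in S}\mathbb P(x\in B_t).
\end{equation}
This implies the first two bounds. For the third, let each bond ring at rate $N^2$ and exchange with probability $1/2$. Two labels that start at neighboring sites are exchangeable once a bond joining them has rung. This fails to happen by time $t$ with probability at most $Ch(t)$, by comparison with the meeting time of two independent walks; see \cite[Section 4]{DPTVpro}.

For \eqref{maxp}, note that $(-\mathcal A)^{-1}$ preserves positivity. We have $-\mathcal A1=V$ and $-\mathcal A\sum_{x\in B}(1+4/\beta-x^2/N^2)\ge1$. Hence $(-\mathcal A)^{-1}V=1$ and $(-\mathcal A)^{-1}1\le C$. With $R=-\mathcal AF$ and $u=\int_0^1P_tR\,dt$, we have $-\mathcal A(F-u)=P_1R-Vu$. So $\|F\|_\infty\le2\|u\|_\infty+C\|P_1R\|_\infty$, which gives \eqref{maxp}. \qed

\medskip
\noindent{\bf Proof of Proposition \ref{corr}}. \emph{Step 1: the equations.} Define $\tilde\rho$ by $\tilde\rho_{-x}=1-\tilde\rho_x$ and
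\[
\nabla_x\tilde\rho:=\tilde\rho_{x+1}-\tilde\rho_x=\tfrac jN\big(1-\alpha^{\min(K,N-x)}\big),\qquad 0\le x<N .
\]
Then $\tilde\rho=\rho+O(1/N)$, $\Delta\tilde\rho=0$ outside $I$, and $\Delta\tilde\rho(x)=-\frac jN(1-\alpha)\alpha^{N-x}$ on $I_+$. Let $\tilde\eta=\eta-\tilde\rho$ and $\tilde v(B)=\mu(\tilde\eta_B)$, and let $\tilde v_n$ be the restriction to $n$-point sets. We have $\tilde v=v+O(1/N)$, and Lemma \ref{apriori} holds for $\tilde v$. The identity $\mu(L_N\tilde\eta_B)=0$ reads
\begin{align}
-N^2L_0\tilde v(B)={}&N^2\!\!\sum_{e=\{x,x+1\}\subset B}\!\Big[\nabla_x\tilde\rho\,\big(\tilde v(B\setminus\{x+1\})-\tilde v(B\setminus\{x\})\big)-\tfrac12(\nabla_x\tilde\rho)^2\tilde v(B\setminus e)\Big]\nonumber\\
&+N\sum_\pm\mu\big(\tilde\eta_{B\setminus I_\pm}W_{B\cap I_\pm}\big),\label{hier}
\end{align}
where, for $S\subset I_+$,
\[
W_S=\frac j2\sum_{x\in S}\big(D_+\eta(x)-(1-\alpha)\alpha^{N-x}\big)\tilde\eta_{S\setminus\{x\}} .
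\]

Expand $W_S$ in the monomials $\tilde\eta_{S'}$, $S'\subset I_+$. Up to $O(1/N)$, the coefficients may be computed with $\tilde\rho$ replaced by $\alpha$. With this convention, $W_{\{x\}}$ has no constant term. The sum $\beta_x$ of its linear coefficients satisfies
\[
\sum_{x\in I_+}\beta_x=\frac j2\frac d{d\alpha}(1-\alpha^K)=-\frac\beta2 .
\]
For $|S|\ge2$ let $\sigma_+(S)$ be the constant term, and put $\sigma_+(S)=0$ if $S\not\subset I_+$. Define $\sigma_-$, and $\beta_x$ on $I_-$, symmetrically. Then
\begin{equation}\label{mass}
\sum_{|S|=2}\sigma_+(S)=\frac j2\sum_{x<y\text{ in }I_+}(1-\alpha)\alpha^{N-x-1}\chi_*=\frac\pi8\ga\chi_* .
\end{equation}

\emph{Step 2: gradients.} By \eqref{hier} and Lemma \ref{apriori},
\[
|N^2L_0\tilde v_n|\le CN^{1-\eps}(\one_{\rm adj}+\one_1)+CN\one_2 .
\]
Use $\tilde v_n=P_1\tilde v_n-\int_0^1P_{t/2}P_{t/2}N^2L_0\tilde v_n\,dt$, together with \eqref{h} and \eqref{heat}. For every $n\ge1$,
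\begin{equation}\label{grad}
\|\nabla\tilde v_n\|_\infty\le\frac CN+C\int_0^1\big(N^{1-\eps}h^2+Nh^3\big)dt\le\frac CN .
\end{equation}
Hence the first sum in \eqref{hier}, with its factor $N^2$, is $O(\one_{\rm adj})$. When $B\cap I_+=\{x\}$, the linear part of $W_{\{x\}}$ contributes $N\beta_x\tilde v(B)+O(1)$.

We now move these linear terms to the endpoints. The function $\beta_x+\frac\beta2\one_{|x|=N}$ has sum zero on each window, so it equals $\frac12\Delta\zeta$ for a bounded $\zeta$ supported in $I$. Put $\Theta(B)=1+N^{-1}\sum_{x\in B}\zeta_x$ and $w=\Theta\tilde v$. Then $N^2L_0\Theta=N\sum_{x\in B\cap I}\beta_x+V$. The product rule and \eqref{grad} give, for $n\ge2$,
\begin{equation}\label{red}
|\mathcal Aw_n+N(\sigma_++\sigma_-)|\le C\Big[\one_{\rm adj}+\one_1\Big(1+N\max_{n<m<n+K}\|\tilde v_m\|_\infty\Big)+N^{1-\eps}\one_2\Big].
\end{equation}

\emph{Step 3: $n\ge3$.} Here $|\sigma_\pm|\le C\one_3$. By \eqref{red} and Lemma \ref{stir},
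\[
\|\tilde v_n\|_\infty\le C/N+C\max_{n<m<n+K}\|\tilde v_m\|_\infty .
\]
Lemma \ref{apriori} gives $\|\tilde v_m\|_\infty\le C_m/N$ for $m\ge1/\eps$. Downward induction extends this to all $n\ge3$.

\emph{Step 4: $n=2$.} Let $\hat L_0$ be the stirring generator on the half line $(-\infty,N]$, and $r(B)=\max_{x\in B}d_x^+$. In the variables $d^+$, the function $g_+$ is harmonic and even in each variable. Therefore $\hat L_0g_+=O(r^{-4}+r^{-2}\one_{\rm adj})$. Its sum over $r\le R$ is the flux through $r=R$, which tends to
\[
-\frac12\int_0^1\frac{ds}{1+s^2}=-\frac\pi8 .
\]
By \eqref{mass}, $\varrho_+=\sigma_++\ga\chi_*\hat L_0g_+$ has total sum zero. Its sum over pairs in $\La_N$ is thus $O(1/N)$, and $\sum|\varrho_+|\,r^{1/2}\le C$.

Let $B_0=\{N-1,N\}$. By \eqref{lig} and \eqref{heat},
\[
|P_t(B,B')-P_t(B_0,B')|\le Ch^2\min(1,r(B)h)\le Ch^{5/2}r(B)^{1/2}.
\]
Since $P_t$ is symmetric, $N\int_0^1\|P_t\varrho_+\|_\infty dt\le C/N$. The same holds for the mirror image $\varrho_-$. By \eqref{red} and Step 3,
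\[
\Big|\mathcal A\Big(w_2-\frac{\ga\chi_*}Ng\Big)+N(\varrho_++\varrho_-)\Big|\le C\Big[\one_{\rm adj}+\one_1\min_{x\in B}l_x+N^{1-\eps}\one_2\Big].
\]
By \eqref{lig} and Cauchy--Schwarz, $P_t(\one_1\min l_x)\le Ch\sqrt{Nh}\le CN^{-1}t^{-3/4}$. Now \eqref{maxp} proves the claim for $n=2$.

\emph{Step 5: $n=1$.} By symmetry $v(0)=0$. By conservation of the current, $N\mu(\eta_{x+1}-\eta_x)$ equals $J_N$ for $0\le x\le N-K$, and is bounded for all $x$. So $v(x)=(J_N-J)x/N+O(1/N)$. Expanding $\mu(\eta_{I_+})$ gives
\[
J_N-J=-\beta(J_N-J)-j\tbinom K2\alpha^{K-2}\ga\chi_*\ell+O(1/N),
\]
that is, $J_N-J=a\ell+O(1/N)$. \qed

\medskip
In particular $\sum_{x\ne y}v(x,y)^2\le C$. Hence, for all real $u_x$,
\begin{equation}\label{cov}
\mu\Big(\big(\textstyle\sum_xu_x\bar\eta_x\big)^2\Big)\le C\sum_xu_x^2 .
\end{equation}

\section{Entropy production}\label{s4}

Put $\theta=\ga/\chi_*$ and
\[
Q=\frac\theta N\sum_{\{x,y\}}g(x,y)\bar\eta_x\bar\eta_y,\qquad\tilde\nu=e^Q\nu,\qquad\psi=\sqrt f,\qquad\phi=e^{-Q/2}\psi .
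\]
Thus $\mu=\phi^2\tilde\nu$. We do not normalize $\tilde\nu$, and its total mass plays no role. Let $c(\eta,\eta')$ denote the jump rates of $L_N$.

\begin{prop}\label{ep}
$\displaystyle\sum_{\eta,\eta'}\tilde\nu(\eta)c(\eta,\eta')\big(\phi(\eta')-\phi(\eta)\big)^2\le C$.
\end{prop}

\Pf The sum equals $\tilde\nu(L_N\phi^2)-2\mu(L_N\phi/\phi)$, and $\mu(L_N\phi/\phi)\ge\mu(L_N\log\phi)=0$. Let $U=\log\tilde\nu$. Subtracting $\mu(L_NU)=0$, we bound the sum by
\begin{equation}\label{pot}
\sum_{\eta,\eta'}\mu(\eta)\Big[c(\eta',\eta)e^{U(\eta')-U(\eta)}-c(\eta,\eta')\big(1+U(\eta')-U(\eta)\big)\Big].
\end{equation}
We show that the divergent terms in \eqref{pot} cancel.

Let $\la=\log\frac{\rho^*}{1-\rho^*}$ and $\la_x=\la(x/N)$. Then $\la'=J/\chi$ and $\la''=-(1-2\rho^*)\la'^2$. For $e=\{x,x+1\}$ put
\[
q_x=\frac\theta N\sum_{y\ne x}g(x,y)\bar\eta_y,\qquad q_e=\frac\theta N\sum_{y\notin e}g'(x,y)\bar\eta_y,\qquad\xi_e=(\eta_x-\eta_{x+1})^2 .
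\]
We have $|q_x|\le C$, $|q_e|\le Cl_x/N$, and $\mu(q_x^2)\le C/N$ by \eqref{cov}. A birth at $x$ changes $U$ by $\la_x+q_x$. An exchange on $e$ changes it by
\begin{equation}\label{dU}
\nabla_eU=(\eta_x-\eta_{x+1})\big(\la_{x+1}-\la_x+q_e+O(l_x/N^2)\big)=O(l_x/N).
\end{equation}

Let $F$ be a bounded function of sites within distance $K$ of $x$, and let $y\ne z$ be sites on which $F$ does not depend. Expanding $F$ in monomials, Proposition \ref{corr} gives
\begin{equation}\label{rules}
\begin{gathered}
\mu(F)=\nu(F)+O(\ell),\qquad\mu(F\bar\eta_y\bar\eta_z)=O(l_y/N),\\
\mu(F\bar\eta_y)=\nu(F)v(y)+O\big(\min(l_x,l_y)/N\big).
\end{gathered}
\end{equation}
Since $v(x+1)-v(x)=O(1/N)$, we also have
\begin{equation}\label{tel}
\mu(q_{x+1}-q_x)=\mu(q_e)+O(l_x/N^2),\qquad\mu(q_e)=O(l_x\ell/N).
\end{equation}

\emph{The exchanges.} By \eqref{dU} and Taylor's formula, they contribute
\[
\frac{N^2}4\sum_e\mu\big(\xi_e(\la_{x+1}-\la_x+q_e)^2\big)+O(1)=T_1+T_2+T_3+O(1),
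\]
where $T_1,T_2,T_3$ come from expanding the square.

We have $\mu(\xi_e)=2\chi_x+2(1-2\rho_x)a\ell x/N+O(l_x/N)$. Integrating by parts,
\[
T_1=\frac N2\int_{-1}^1\big(\chi+(1-2\rho^*)a\ell r\big)\la'^2dr+O(1)=NJ_N\la(1)-\frac{aJ}{\chi_*}\log N+O(1).
\]

For the cross term, \eqref{rules} gives $\mu(\xi_eq_e)=\nu(\xi_e)\mu(q_e)+O(l_x^2/N^2)$. Also $\nu(\xi_e)(\la_{x+1}-\la_x)=2J/N+O(N^{-2})$. By \eqref{tel} the sum telescopes, and by symmetry
\[
T_2=NJ\mu(q_N-q_{-N})+O(1)=2NJ\mu(q_N)+O(1).
\]

Finally,
\[
T_3=\frac{\theta^2}4\sum_e\sum_{y,z\notin e}g'(x,y)g'(x,z)\,\mu(\xi_e\bar\eta_y\bar\eta_z).
\]
By \eqref{rules}, the terms with $y\ne z$ add up to $O(N^{-1}\sum l_x^3)=O(1)$. For $y=z$ we use $\mu(\xi_e\bar\eta_y^2)=2\chi_*^2+O(\ell+(d_x+d_y)/N)$, whose error contributes $O(1)$. Comparison with the integral of $s^2/(s^2+t^2)^2$ over a quadrant shows that each boundary contributes $\frac\pi4\log N+O(1)$ to $\sum g'^2$. The mixed terms are bounded. Hence
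\[
T_3=\frac\pi4\ga^2\log N+O(1).
\]

\emph{The boundary.} Let $\Pi_x=\prod_{y>x}\eta_y$ and $F_x=\Pi_x(\eta_xe^{-\la_x}+1-\eta_x)$. The right boundary contributes
\begin{align*}
T_+&=\frac{Nj}2\sum_{x\in I_+}\mu\Big(\Pi_x\big[\eta_xe^{-\la_x-q_x}-(1-\eta_x)(1+\la_x+q_x)\big]\Big)\\
&=\frac{Nj}2\sum_{x\in I_+}\Big[\frac{\mu(\Pi_x\bar\eta_x)}{\rho_x}-\mu(F_xq_x)\Big]-\frac N2J_N\la(1)+O(1).
\end{align*}
With $i=N-x$, Proposition \ref{corr}, \eqref{rules} and \eqref{tel} give
\begin{align*}
\mu(\Pi_x\bar\eta_x)&=\ell\big(a\alpha^i+\ga\chi_*\,i\alpha^{i-1}\big)+O(1/N),\\
\mu(F_xq_x)&=2(1-\alpha)\big(\alpha^i\mu(q_N)+\ga\ell\,i\alpha^{i-1}\big)+O(1/N).
\end{align*}
In the second line, the two terms come from the sites $y<x$ and $y>x$ in $q_x$. Now $j(1-\alpha)\sum_{i<K}\alpha^i=J$ and $j(1-\alpha)\sum_{i<K}i\alpha^{i-1}=\pi\ga/4$. Therefore
\[
T_+=\frac{aJ}{2\chi_*}\log N-\frac\pi8\ga^2\log N-NJ\mu(q_N)-\frac N2J_N\la(1)+O(1).
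\]
The left boundary gives the same amount, and $T_1+T_2+T_3+2T_+=O(1)$. \qed

\begin{lemma}\label{reg}
For all $x,y\in\La_N$,
\begin{gather}
\|\psi(\eta^{x,y})-\psi\|_2^2\le C|x-y|/N^2,\qquad\|\psi(\eta^x)-\psi\|_2^2\le C/N,\label{swap}\\
\sum_{e=\{x,x+1\}}\big\|\psi(\eta^{x,x+1})-\psi-\tfrac12(\eta_x-\eta_{x+1})q_e\psi\big\|_2^2\le C/N^2.\label{resid}
\end{gather}
\end{lemma}

\Pf For any $\eta,\eta'$,
\begin{equation}\label{leib}
\psi(\eta')-\psi(\eta)=e^{Q(\eta')/2}\big(\phi(\eta')-\phi(\eta)\big)+\big(e^{(Q(\eta')-Q(\eta))/2}-1\big)\psi(\eta).
\end{equation}
For an exchange on $e$, the last bracket is $\frac12(\eta_x-\eta_{x+1})q_e+O(l_x^2/N^2)$. So \eqref{resid} follows from Proposition \ref{ep}.

Write the exchange of $x$ and $y$ as a product of nearest neighbor exchanges, using each bond at most twice. By \eqref{dU}, $U$ and $Q$ change by $O(1)$ along the way. Cauchy--Schwarz and Proposition \ref{ep} then give $\tilde\nu((\phi(\eta^{x,y})-\phi)^2)\le C|x-y|/N^2$. Moreover
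\[
Q(\eta^{x,y})-Q(\eta)=\frac\theta N(\eta_x-\eta_y)\Big[\sum_{z\ne x,y}\big(g(y,z)-g(x,z)\big)\bar\eta_z+g(x,y)(\rho_y-\rho_x)\Big].
\]
For $x<y$ we have $\|g(y,\cdot)-g(x,\cdot)\|_{\ell^2}\le C\sum_{x\le z<y}d_z^{-1/2}\le C\sqrt{y-x}$. By \eqref{cov}, the change of $Q$ has second moment at most $C|x-y|/N^2$ under $\mu$. With \eqref{leib}, this proves the first bound in \eqref{swap}.

For the flip at $N$, use \eqref{leib}, the births at $N$ in Proposition \ref{ep}, and $\mu(q_N^2)\le C/N$. The flip at $x$ is the flip at $N$ conjugated by the exchange of $x$ and $N$, and each of these maps changes $\nu$ by a bounded factor. \qed

\section{The square root of the density}\label{s5}

The $\om_B$ form an orthonormal basis of $L^2(\nu)$, and we write $F=\sum_B\hat F(B)\om_B$. Let $\partial_x\om_B=\one_{x\in B}\,\om_{B\setminus\{x\}}$. Multiplication by $\om_x$ is the operator
\begin{equation}\label{mult}
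\om_x=\partial_x+\partial_x^*+\frac{1-2\rho_x}{\sqrt{\chi_x}}\,\partial_x^*\partial_x .
\end{equation}
By \eqref{swap},
\begin{equation}\label{num}
\|\partial_x\psi\|_2^2\le\frac CN,\qquad\sum_B(1+|B|)\hat\psi(B)^2\le C .
\end{equation}

Given $x\ne y$, write $F=F_\emptyset+F_x\om_x+F_y\om_y+F_{xy}\om_x\om_y$, with coefficients that depend on the other sites. Let $F|_{10}$ and $F|_{01}$ be the values at $(\eta_x,\eta_y)=(1,0)$ and $(0,1)$. Direct substitution gives
\begin{equation}\label{two}
F_y-F_x=\sqrt{\chi_x}\,(F|_{01}-F|_{10})+O(|x-y|/N)\big(|F_y|+|F_{xy}|\big).
\end{equation}
Thus, by \eqref{swap} and \eqref{num},
\begin{equation}\label{cswap}
\sum_{B\not\ni x,y}\big(\hat\psi(B\cup y)-\hat\psi(B\cup x)\big)^2\le\frac{C|x-y|}{N^2}.
\end{equation}

The next proposition is the key estimate. We put $g(S)=g(x,y)$ if $S=\{x,y\}$, and $g(S)=0$ if $|S|\ge3$.

\begin{prop}\label{trace}
Let $\emptyset\ne A\subset\La_N$ and $\kappa=|A|/N$. Then
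\[
\sum_{\substack{S\subset A\\|S|\ge2}}\ \sum_{B\subset A^c}\frac{\big(\hat\psi(B\cup S)-\frac\ga{2N}g(S)\hat\psi(B)\big)^2}{1+|B|}\le C\kappa^2\log\frac4\kappa .
\]
\end{prop}

\Pf For $x\ne y$ and $B\not\ni x,y$, define
\[
\Xi_{xy}(B)=\frac{\hat\psi(B\cup\{x,y\})-\frac\ga{2N}g(x,y)\hat\psi(B)}{\sqrt{1+|B|}},\qquad u(x,y)=\Big(\sum_B\Xi_{xy}(B)^2\Big)^{1/2}.
\]
By \eqref{num}, $\sum u(x,y)^2\le C$. We first estimate the gradient of $u$, and then its mass on $A\times A$.

\emph{Step 1: \eqref{resid} in Fourier variables.} Let $e=\{x,x+1\}$. Restrict \eqref{resid} to $(\eta_x,\eta_{x+1})=(1,0)$ and use \eqref{two}. In the term $q_e\psi|_{10}$, replace $\psi|_{10}$ by $\psi_\emptyset$, and then each $\om_z$ in $q_e$ by $\partial_z^*$. By \eqref{mult} and \eqref{num}, each replacement has $L^2$ error at most $Cl_xN^{-3/2}$. We obtain, for $B\cap e=\emptyset$,
\begin{equation}\label{four}
\hat\psi(B\cup\{x+1\})-\hat\psi(B\cup\{x\})=\frac1{2N}\sum_{z\in B}\tilde g(x,z)\hat\psi(B\setminus z)+r_e(B),
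\end{equation}
where
\[
\sum_{e,B}r_e(B)^2\le\frac C{N^2},\qquad\tilde g(x,z)=\theta\sqrt{\chi_x\chi_z}\,g'(x,z)=\ga g'(x,z)+O(1/N).
\]

\emph{Step 2: the gradient of $u$.} Let $y\notin e$. We compare $\Xi_{xy}(B)$ with $\Xi_{x+1,y}(B^e)$, where $B^e$ is the image of $B$ under the exchange of $x$ and $x+1$.

If $x+1\notin B$, apply \eqref{four} to $B\cup y$. The difference is
\[
\frac1{\sqrt{1+|B|}}\Big[r_e(B\cup y)+O(N^{-2})\hat\psi(B)+\frac1{2N}\sum_{z\in B}\tilde g(x,z)\hat\psi\big((B\setminus z)\cup y\big)\Big].
\]
The squares of the first two terms, summed over $x,y,B$, give at most $C/N^2$. Here the weight compensates for the choice of $y$ in $B\cup y$. By Cauchy--Schwarz in $z\in B$, the third term has $\ell^2$ norm in $B$ at most
\[
N^{-1}\|\tilde g(x,\cdot)\|_{\ell^2}\|\partial_y\psi\|_2\le CN^{-3/2}d_x^{-1/2}.
\]

If $x+1\in B$, then $B\cup\{x,y\}=B^e\cup\{x+1,y\}$, and the difference is
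\[
\frac\ga{2N\sqrt{1+|B|}}\Big[g(x,y)\big(\hat\psi(B)-\hat\psi(B^e)\big)-g'(x,y)\hat\psi(B^e)\Big].
\]
By \eqref{cswap} and \eqref{num}, its norm is at most $Cl_yN^{-2}+CN^{-3/2}d_x^{-1}$. Altogether,
\begin{equation}\label{du}
|u(x+1,y)-u(x,y)|\le F(x,y)+CN^{-3/2}d_x^{-1/2},\qquad\sum_{x,y}F(x,y)^2\le\frac C{N^2},
\end{equation}
and we may take $F$ symmetric.

\emph{Step 3: a Sobolev estimate.} We use the potential argument behind Trudinger's inequality. Let $\mathbb T=\{(x,y)\in\La_N^2:x<y\}$. Join $z\in\mathbb T$ to a uniform point of $\mathbb T$ by a simple lattice path in $\mathbb T$ that stays within bounded distance of the segment. A bond at distance $r$ from $z$ is used with probability at most $C/(1+r)$. The average of $u$ is $O(1/N)$, so \eqref{du} gives
\[
u(z)\le\frac CN+C\sum_{z'=(x',y')\in\mathbb T}\frac{F(z')+N^{-3/2}\big(d_{x'}^{-1/2}+d_{y'}^{-1/2}\big)}{1+|z-z'|}.
\]
By H\"older's inequality, $\sum_{x'}d_{x'}^{-1/2}\log\frac{CN}{1+|x-x'|}\le C\sqrt N$. So the terms containing $d$ contribute $O(1/N)$.

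Let $\mathcal K:\ell^2(\mathbb T)\to\ell^2(\mathbb T\cap A^2)$ have kernel $(1+|z-z'|)^{-1}$. The kernel of $\mathcal K\mathcal K^*$ is at most $C\log\frac{CN}{1+|z-z'|}$. Its row sums, over at most $|A|^2$ points of $\mathbb Z^2$, are at most $C|A|^2\log(4/\kappa)$. This bounds $\|\mathcal K\|^2$, and therefore
\begin{equation}\label{uA}
\sum_{\{x,y\}\subset A}u(x,y)^2\le C\kappa^2\log(4/\kappa).
\end{equation}

\emph{Step 4: conclusion.} The terms with $|S|=2$ are bounded by \eqref{uA}. For $|S|=s\ge3$, use $\frac1{1+|B|}\le\binom s2\frac1{|B|+s-1}$ and choose a pair in $S$. These terms add up to at most
\[
\sum_{\{x,y\}\subset A}\ \sum_{\substack{B'\not\ni x,y\\B'\cap A\ne\emptyset}}\frac{\hat\psi(B'\cup\{x,y\})^2}{1+|B'|}
\le2\sum_{\{x,y\}\subset A}u(x,y)^2+\frac C{N^2}\sum_{\{x,y\}\subset A}g(x,y)^2\sum_{z\in A}\|\partial_z\psi\|_2^2 .
\]
Since $g(x,y)^2\le4l_xl_y$, we have
\begin{equation}\label{gA}
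N^{-2}\sum_{\{x,y\}\subset A}g(x,y)^2\le C\kappa^2\log^2(4/\kappa).
\end{equation}
So the last term is at most $C\kappa^3\log^2(4/\kappa)\le C\kappa^2$. \qed

\section{Proof of Theorem \ref{main}}\label{s6}

\noindent{\bf Proof of (a)}. Let $\kappa=k/N$, and let $E_A$ be the conditional expectation under $\nu$ given the sites of $A$. Split $\psi=\psi_0+\psi_1+\psi_2$ according to whether $|B\cap A|$ is $0$, $1$, or at least $2$. Put $\psi'=\psi_1+\psi_2$. By \eqref{num},
\[
1-\|\psi_0\|_2^2=\|\psi'\|_2^2\le\sum_{x\in A}\|\partial_x\psi\|_2^2\le C\kappa .
\]
Since $f_A=E_A(\psi^2)$ and $E_A(\psi_0^2)$ is constant,
\begin{equation}\label{split}
\big\|f_A-1-2E_A(\psi_0\psi_1)-2E_A(\psi_0\psi_2)\big\|_1\le C\kappa .
\end{equation}

The coefficient of $\om_S$ in $E_A(\psi_0\psi_2)$ is $\sum_{B\subset A^c}\hat\psi(B)\hat\psi(B\cup S)$, for $S\subset A$ with $|S|\ge2$. Apply Cauchy--Schwarz with weight $1+|B|$, then \eqref{num} and Proposition \ref{trace}. This gives
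\[
\Big\|2E_A(\psi_0\psi_2)-\|\psi_0\|_2^2\,\frac\ga N\sum_{\{x,y\}\subset A}g(x,y)\om_x\om_y\Big\|_2\le C\kappa\sqrt{\log(4/\kappa)} .
\]
By \eqref{gA}, replacing $\|\psi_0\|_2^2$ by $1$ costs $O(\kappa)$.

The remaining term is linear: $2E_A(\psi_0\psi_1)=\sum_{x\in A}c_x\om_x$. For $\sum_{A}t_x^2=1$, \eqref{mult} gives
\[
\Big|\sum_{x\in A}t_x\big(\mu(\om_x)-c_x\big)\Big|=\Big|\nu\Big(\psi'^2\sum_{x\in A}t_x\om_x\Big)\Big|
\le2\|\psi'\|_2\Big\|\sum_{x\in A}t_x\partial_x\psi\Big\|_2+C\sum_{x\in A}\|\partial_x\psi\|_2^2\le C\kappa .
\]
Hence this term is within $C\kappa$ of $\sum_A\mu(\om_x)\om_x$ in $L^2$. By Proposition \ref{corr}, the latter is within $C\sqrt k/N$ of the linear part of $\Upsilon_A$. With \eqref{split}, this proves \eqref{exp}. \qed

\medskip
\noindent{\bf Proof of (b)}. By \eqref{gA},
\[
\|\Upsilon_A\|_2\le C\sqrt k\,\ell+C\kappa\log(4/\kappa)\le C\kappa\log(4/\kappa).
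\]
This and \eqref{exp} give the upper bound in \eqref{order}.

For the lower bound, let $A$ consist of the last $k$ sites, where $g\ge\log(1/\kappa)$. Then $\|\Upsilon_A\|_2\ge c\kappa\log(1/\kappa)$, by the linear part if $k=1$ and by the quadratic part if $k\ge2$. The $\rho_x$ stay away from $0$ and $1$. So hypercontractivity \cite[Chs.~9--10]{OD} gives $\|P\|_1\ge c\|P\|_2$ for all polynomials $P$ of degree at most two in the $\om_x$. With \eqref{exp}, this proves the lower bound for $\kappa\le\kappa_0$, where $\kappa_0$ is a small constant. For $\kappa>\kappa_0$, use that $\delta_N(k)$ is nondecreasing in $k$.

Now let $k\to\infty$ and $\kappa\to0$. The linear part of $\Upsilon_A$ and the remainder in \eqref{exp} are both $o(\kappa\log(1/\kappa))$. For the quadratic part, write
\[
g_\pm(x,y)=\int_{1/2}^{3N}\one_{d_x^\pm\le t}\,\one_{d_y^\pm\le t}\,\frac{dt}t+O(1).
\]
Put $A_t^\pm=\{x\in A:d_x^\pm\le t\}$ and $e_2(S)=\sum_{\{x,y\}\subset S}\om_x\om_y$. Since $\|e_2(A_t^\pm)\|_2\le\min(k,2t)$,
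\begin{equation}\label{layer}
\Big\|\sum_{\{x,y\}\subset A}g(x,y)\om_x\om_y-\sum_\pm\int_k^Ne_2(A_t^\pm)\frac{dt}t\Big\|_2\le Ck .
\end{equation}
We have $2e_2(S)=(\sum_S\om_x)^2-\sum_S\om_x^2$. By the central limit theorem, uniformly over $|S|\le k$,
\[
\|e_2(S)\|_1=\tfrac12|S|\,\E|Z^2-1|+o(k),\qquad\E|Z^2-1|=\frac4{\sqrt{2\pi e}} .
\]
(The same Gaussian constant appears in the finite de Finetti theorems of \cite{DF}.) For $t\le N$ the sets $A_t^+$ and $A_t^-$ are disjoint. So the sum of the two integrals in \eqref{layer} has $L^1$ norm at most
\[
\big(2/\sqrt{2\pi e}+o(1)\big)\,k\log(N/k).
\]
Equality holds for the last $k$ sites, because then $A_t^+=A$ and $A_t^-=\emptyset$ on $[k,N]$. Multiplying by $\ga/(2N)$ gives \eqref{const}. \qed

\medskip
\noindent{\bf Proof of (c)}. Let $K=1$ and $M=2N(1+1/j)$, so that $M\rho_x=x+N+N/j$. We use the classical formula (cf.\ \cite{DEHP,DLS})
\begin{equation}\label{mpa}
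\mu(\eta_B)=\prod_{i=1}^n\frac{M\rho_{x_i}-i+1}{M-i+1},\qquad B=\{x_1<\dots<x_n\}.
\end{equation}
To check it, call the right side $F(B)$. The equations $\mu(L_N\eta_B)=0$ are closed, and by \eqref{maxp} they have a unique solution. On a maximal run of consecutive sites of $B$ the numerators have a common value $m$. The two moves of the run contribute $\pm N^2F(B)/(2m)$ and cancel. If the run contains $\pm N$, the boundary term equals the contribution of the missing move.

Define a linear functional on polynomials in $z$ of degree at most $2N+1$ by
\[
\langle(1+z)^n\rangle=\prod_{i=0}^{n-1}\frac M{M-i},
\]
and let $D=M^{-1}(1+z)^2\frac d{dz}$. Then \eqref{mpa} is obtained by applying the operators $\rho_{x_i}(1+z)-D$ to $1$, in the order $i=1,\dots,n$, and taking $\langle\cdot\rangle$. Hence
\[
v(B)=\big\langle(\rho_{x_n}z-D)\cdots(\rho_{x_1}z-D)1\big\rangle .
\]
Also $\langle zp\rangle=\langle Dp\rangle$. This gives $\langle z\rangle=0$ and $(M-m)\langle z^{m+1}\rangle=m\langle z^{m-1}+2z^m\rangle$.

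Suppose $R:=3\sqrt{n/M}\le1$. By induction, $|\langle z^m\rangle|\le R^m$ for $m\le n$. On polynomials of degree less than $n$, each $\rho_xz-D$ multiplies the norm $\sum|p_m|R^m$ by at most $2R$. So $|v(B)|\le(2R)^n$.

For small $\kappa$, the part of $f_A$ of degree at least three therefore has squared $L^2$ norm at most
\[
\sum_{n\ge3}\binom kn(Cn/N)^n\le C\kappa^3 .
\]
Moreover $v(x)=0$, and $v(x,y)=-\rho_x(1-\rho_y)/(M-1)$ for $x<y$. Thus $\delta_N(1)=0$, and for $k\ge2$ the quadratic part of $f_A$ has $L^2$ and $L^1$ norms of order $\kappa$. This proves (c) for small $\kappa$. Monotonicity gives the rest. \qed

\section{The fluctuation field}\label{s7}

For piecewise continuous $u$ on $[-1,1]$, let $X_N(u)=N^{-1/2}\sum_xu(x/N)\om_x$. To identify the limit of $f$ we need the limit of $X_N$ under $\mu$. It is, after division by $\sqrt\chi$, the invariant law of the Ornstein--Uhlenbeck process of \cite{BGT2} at the profile $\rho^*$.

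\begin{lemma}\label{repl}
Let $|G|\le R$, with $G$ independent of the sites of $I_+$. For $H$ a function of those sites, and $x,y\in I_+$,
\[
\big|\mu\big((H-\nu(H))G\big)\big|\le CR\|H\|_\infty N^{-1/2},\qquad\big|\mu\big((\eta_x-\eta_y)G\big)\big|\le CR/N .
\]
If also $|\partial_zG|\le RN^{-1/2}$ for all $z$, then $|\mu(\om_SG)|\le CR\ell$ for $S\subset I_+$ with $|S|\ge2$.
\end{lemma}

\Pf Use the splitting of Section \ref{s6} with $A=I_+$. The first bound follows from $\|\psi-\psi_0\|_2\le CN^{-1/2}$. The second follows from $\sum_\eta|\mu(\eta^{x,y})-\mu(\eta)|\le C/N$, a consequence of \eqref{swap}. For the third,
\[
\mu(\om_SG)=2\sum_{B\subset A^c}\widehat{G\psi_0}(B)\,\hat\psi(B\cup S)+O(R/N).
\]
The product rule and \eqref{num} give $\sum(1+|B|)\widehat{G\psi_0}(B)^2\le CR^2$. Now apply Cauchy--Schwarz and Proposition \ref{trace}. \qed

\begin{prop}\label{clt}
The operator $\mathsf B$ is of trace class and $1+\mathsf B\ge c$. Under $\mu$, the finite-dimensional laws of $X_N$ converge to those of the centered Gaussian field with covariance $1+\mathsf B$. Each sequence $X_N(u)^2$ is uniformly integrable.
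\end{prop}

\Pf Let $\varphi_i$ be the orthonormal eigenfunctions of $p_t$, with eigenvalues $e^{-\la_it}$. They are uniformly bounded, and $\la_i\asymp i^2$ for $i\ge1$. So $\mathsf C$ is a difference of two positive operators of finite trace. Put
\[
\mathcal D(u,w)=\int\chi u'w'+\frac J2\sum_\pm(uw)(\pm1),\qquad\mathcal D_{im}=\mathcal D(\varphi_i,\varphi_m).
\]
Since $\chi=\frac14-J^2r^2$, integration by parts gives
\[
\mathcal D_{im}-(\la_i+\la_m)\int\chi\varphi_i\varphi_m=\Big(\frac J2+J^2-\beta\chi_*\Big)\sum_\pm(\varphi_i\varphi_m)(\pm1)-J^2\delta_{im}.
\]
The bracket equals $j\chi_*(\sum_{i<K}\alpha^i-K\alpha^{K-1})=\frac\pi4\ga\chi_*$. By \eqref{C}, $\chi+\mathsf C$ thus has matrix $\mathcal D_{im}/(\la_i+\la_m)$. Equivalently,
\[
\langle u,(\chi+\mathsf C)u\rangle=\int_0^\infty\mathcal D(p_tu,p_tu)\,dt .
\]
This is at least $c\|u\|^2$, because $\mathcal D$ dominates a multiple of the Dirichlet form of $p_t$. So $1+\mathsf B\ge c$.

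Let $Y_i=X_N(\sqrt\chi\,\varphi_i)$ and $Y=(Y_1,\dots,Y_n)$, with $n$ fixed. Summation by parts gives
\[
L_NY_i=-\la_iY_i+\sqrt N\sum_\pm\varphi_i(\pm1)W_\pm+O(N^{-1/2}),
\]
where $W_-$ is the analogue on the left of
\begin{align*}
W_+&=\tfrac12\big[j(\alpha^K-\eta_{I_+})+\beta\bar\eta_N\big]\\
&=\frac{j\alpha^{K-1}}2\sum_{x\in I_+}(\eta_N-\eta_x)-\frac j2\sum_{S\subset I_+,\,|S|\ge2}\alpha^{K-|S|}\bar\eta_S+O(1/N).
\end{align*}
Let $R=N^{(1-\eps)/2}$. Let $F=F_N$ have gradient $O(R)$, and uniformly bounded second and third derivatives. We claim that
\begin{equation}\label{stein}
\mu\Big(\frac12\sum_{i,m}\mathcal D_{im}F_{im}(Y)-\sum_i\la_iY_iF_i(Y)\Big)\to0,
\end{equation}
where subscripts on $F$ denote derivatives.

Expand $\mu(L_NF(Y))=0$ to second order. The remainder is $O(N^{-1/2})$. The coefficient of $\frac12F_{im}$ due to exchanges is $\frac1{2N}\sum_e\xi_e(\varphi_i'\varphi_m')(x/N)+o(1)$. By Proposition \ref{corr} it tends to $\int\chi\varphi_i'\varphi_m'$ in $L^2(\mu)$. The births give $\frac j2(1-\eta_{I_+})(\varphi_i\varphi_m)(1)+o(1)$, and Lemma \ref{repl} lets us replace $j(1-\eta_{I_+})$ by $J$.

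It remains to show that $\sqrt N\mu(W_+F_i(Y))\to0$. By Taylor's formula,
\[
F_i(Y)=G+N^{-1/2}G'\sum_{x\in I_+}\bar\eta_x+O(1/N),
\]
where $G=O(R)$ and $G'=O(1)$ do not depend on the sites of $I_+$, and $\partial_zG=O(N^{-1/2})$. By Lemma \ref{repl}, $G$ contributes $O(\sqrt NR\ell)=o(1)$. Since $\nu(W_+\sum_{I_+}\bar\eta_x)=O(1/N)$, the same lemma shows that $G'$ contributes $O(N^{-1/2})$. This proves \eqref{stein}.

By \eqref{cov}, $Y$ is bounded in $L^2(\mu)$. Take $F(y)=e^{\mathrm it\cdot y}$. The characteristic function $\Phi$ of any limit law satisfies
\[
\sum_i\la_it_i\,\partial_{t_i}\Phi=-\frac12\sum_{i,m}\mathcal D_{im}t_it_m\,\Phi .
\]
Integrating along $s\mapsto(e^{-\la_is}t_i)_i$ shows that the law is Gaussian with covariance $\mathcal D_{im}/(\la_i+\la_m)$.

Lemma \ref{apriori} gives $\mu(Y_i^{2p})\le C_pN^{p(1-2\eps)}$. So $\mu(|Y_i|>R)$ decays faster than any power of $N$. Apply \eqref{stein} to $y_i^2$, cut off smoothly between $R$ and $2R$. We get $\mu(Y_i^2)\to\mathcal D_{ii}/(2\la_i)$, and hence $Y_i^2$ is uniformly integrable. General test functions follow by approximation, using \eqref{cov}. \qed

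\section{Proof of Theorem \ref{full}}\label{s8}

Under $\nu$, the field $X_N$ converges with all moments to white noise $X$. By Kakutani's theorem, the Gaussian field with covariance $1+\mathsf B$ has a positive density $\mathcal R$ with respect to white noise. It is given by \eqref{R} with $\vartheta=1$, where the $Z_i$ are the coordinates of $X$ in an eigenbasis of $\mathsf B$. We need two more facts.

\begin{lemma}\label{L1}
For every polynomial $\Phi$ in finitely many of the variables $X(u)$,
\[
\limsup_{N\to\infty}\|f-\Phi(X_N)\|_1\le\E|\mathcal R-\Phi(X)| .
\]
\end{lemma}

\Pf Divide $[-1,1]$ into $M$ equal intervals, and $\La_N$ into the corresponding blocks. Average $\hat\psi$ over the permutations of sites that preserve each block. The generator $\sum_{x<y}(\tau_{xy}-1)$ of random transpositions on $n$ sites has spectral gap $n$ \cite{DS}. By \eqref{cswap}, the averaging therefore has squared $L^2$ error at most $C/M$. By \eqref{num}, discarding the degrees above $M$ costs another $C/M$.

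What is left is a combination, with bounded coefficients, of products of the functions $N^{-n/2}e_n$. Here $n\le M$, and $e_n$ is the elementary symmetric polynomial of the $\om_x$ in one block. By Newton's identities and the law of large numbers, each such product differs by $o(1)$ in $L^2(\nu)$ from a fixed polynomial in $X_N$.

So every subsequence has a further subsequence, and a polynomial $P$, along which
\[
\limsup\|f-P(X_N)^2\|_1\le CM^{-1/2}.
\]
Test against bounded continuous functions of finitely many $X_N(u)$ and use Proposition \ref{clt}. This gives $\E|\mathcal R-P(X)^2|\le CM^{-1/2}$. The lemma follows from the triangle inequality on letting $M\to\infty$. \qed

\begin{lemma}\label{ui}
The functions $f\log f$ are uniformly integrable under $\nu_N$.
\end{lemma}

\Pf It suffices to show that $(\log f)_+$ is uniformly integrable under $\mu$. Let $\mathcal F_x$ be generated by the $\eta_y$ with $y<x$, and let $m_x=\mu(\om_x|\mathcal F_x)$. Then $f=\prod_x(1+m_x\om_x)$, so
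\begin{equation}\label{mart}
\log f\le\sum_xm_x(\om_x-m_x)+\sum_xm_x^2 .
\end{equation}
Let $G$ be $\mathcal F_x$-measurable and $y>x$. Then $\mu(\om_xG)=\nu(G\,\partial_xf)$, and $\mu((\om_y-\om_x)G)=\nu(G(f_y-f_x))$ in the notation of \eqref{two}. Factor the differences of $f=\psi^2$, and apply Cauchy--Schwarz and \eqref{swap}. Taking the supremum over $\mu(G^2)\le1$ gives
\[
\mu(m_x^2)\le C/N,\qquad\mu\big(\mu(\om_y-\om_x|\mathcal F_x)^2\big)\le C|x-y|/N^2 .
\]
The first bound shows that the martingale in \eqref{mart} is bounded in $L^2(\mu)$.

Now use $M$ blocks as above. For $x$ outside the last block, let $\bar\om_x$ be the average of $\om$ on the block following that of $x$. The two bounds give
\[
\sum_xm_x^2\le2\sum_x\mu(\bar\om_x^2|\mathcal F_x)+\mathcal E_M,\qquad\mathcal E_M\ge0,\quad\mu(\mathcal E_M)\le C/M,
\]
where the sum on the right omits the last block. For fixed $M$ that sum is uniformly integrable, because the variables $N\bar\om_x^2$ are, by Proposition \ref{clt}. As $M$ is arbitrary, the lemma follows. \qed

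\medskip
\noindent{\bf Proof of (a)}. Polynomials are dense in $L^1$ of white noise. So Lemma \ref{L1} shows that $(X_N,f)$ converges in law under $\nu$ to $(X,\mathcal R)$. Since $\mathcal R>0$ and $\E\mathcal R=1$, Le Cam's first lemma gives mutual contiguity.

The quadratic form in (a) has $L^2(\nu)$ norm at most the $L^2$ norm of the kernel $\mathsf G$, and the same holds for any other kernel. Approximate $\mathsf G$ by finite sums of products of continuous functions. It follows that the form converges in law, jointly with $f$, to
\[
\frac12\sum_i\frac{b_i}{1+b_i}(Z_i^2-1)=\log\mathcal R-\frac12\big(\Tr\mathsf G-\log\det(1+\mathsf B)\big).
\]
This proves (a) under $\nu$, and by contiguity under $\mu$. \qed

\medskip
\noindent{\bf Proof of (b)}. Split $X_N$ into the sums over $A_N$ and over its complement. Under $\nu$ these are independent. They converge with all moments to $\sqrt\vartheta X'$ and $\sqrt{1-\vartheta}X''$, where $X',X''$ are independent white noises, and $X$ is their sum. Conditional expectation contracts $L^1$. So by Lemma \ref{L1}, $f_{A_N}$ converges in law to $\E(\mathcal R|X')$.

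We can write $X'=\sqrt\vartheta X+\sqrt{1-\vartheta}X^\perp$, with $X^\perp$ a white noise independent of $X$. Under the law with density $\mathcal R$, the field $X'$ is thus Gaussian with covariance $1+\mathsf B_\vartheta$. Hence $\E(\mathcal R|X')$ has the law of $\mathcal R_\vartheta$.

By Lemma \ref{ui} and Jensen's inequality, both $f_{A_N}$ and $f_{A_N}\log f_{A_N}$ are uniformly integrable. The two limits follow, since
\[
\E(\mathcal R_\vartheta\log\mathcal R_\vartheta)=\frac12\sum_i\big(b_i-\log(1+b_i)\big).
\]
\qed

\medskip
\noindent{\bf Proof of (c)}. Every sequence of sets has a subsequence as in (b). So it suffices to show that $\mathsf B_\vartheta=0$ forces $\vartheta=0$ almost everywhere.

In the open square, the boundary part of the kernel \eqref{C} is smooth. The other part is $-J^2$ times the Green function of $-\partial_r^2$. Hence $\mathsf C$ is continuous there, and the two one-sided derivatives of $\mathsf C(r,\cdot)$ at $r$ differ by $J^2>0$.

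Suppose that $\mathsf B_\vartheta=0$ and that $\{\vartheta>0\}$ has positive measure. Then $\mathsf C$ vanishes at every pair of density points of this set. Each density point $r$ is approached from both sides by other density points. So both one-sided derivatives vanish at $r$, a contradiction. \qed

\end{document}
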